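\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\scshape\center}{\thesection}{1em}{}
\titleformat{\subsection}{\normalfont\scshape}{\thesubsection}{1em}{}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Var}{\mathbf{V}\mathrm{ar}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eq}{\mathrm{eq}}

\title{An elementary approach to the $N$-branching random walk\\
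with random selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cortines and Mallein introduced a branching random walk in which $N$ children
survive at each step, drawn without replacement with weights $\e^{\beta x}$.
They proved that its genealogy converges to the Bolthausen-Sznitman coalescent on
the time scale $\log N$, and that its speed is $\log\log N+o(1)$. We give a short,
self-contained proof of both results, the same for all $\beta\in(1,\infty]$. Up to
order and a common shift, the survivors are independent and identically
distributed. The coalescence rates then follow from Chebyshev's inequality and a
change of variables.
\end{abstract}

\section{Introduction}

A \emph{branching-selection particle system} models a population on the real line,
where the position of an individual measures its fitness. Each generation is
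produced from the previous one in two stages.
\begin{description}
\item[\emph{Branching step:}] the individuals are replaced by their children,
who are randomly displaced from their parents.
\item[\emph{Selection step:}] a rule favouring high positions decides which
children survive.
\end{description}

Brunet, Derrida, Mueller and Munier \cite{BDMM07} predicted that many such systems
have the genealogy of the Bolthausen-Sznitman coalescent \cite{BS98}. Their
prediction rests on a solvable example, the \emph{exponential model}, in which the
$N$ rightmost children survive. It has been confirmed, for instance, for branching
Brownian motion with absorption \cite{BBS13}. Cortines and Mallein \cite{CM17}
showed that it also holds when the selection step of the exponential model is made
random. This article gives a simpler proof of their theorem.

We first recall their model, the \emph{$(N,\beta)$-branching random walk}, or
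$(N,\beta)$-BRW. Fix $N\in\N$, $\beta\in(1,\infty]$ and initial positions
$X_0(1),\dots,X_0(N)\in\R$. Generation $t\geq1$ is built as follows.
\begin{enumerate}
\item[i.] Independently for each $j\le N$, individual $j$ of generation $t-1$ has
children at the atoms of a Poisson point process (PPP) with intensity
$\e^{-(x-X_{t-1}(j))}\dd x$.
\item[ii.] We draw $N$ children one after another. At each draw, a remaining child
at position $x$ is taken with probability proportional to $\e^{\beta x}$. If
$\beta=\infty$, the rightmost remaining child is taken.
\end{enumerate}
We write $X_t(i)$ for the position of the $i$th child drawn and
$A_t(i)\in[N]:=\{1,\dots,N\}$ for the index of its parent. The first result
describes the motion of the population.

\begin{theorem}[{\cite[Theorem 1.1]{CM17}}]\label{thm:speed}
Let $\beta\in(1,\infty]$. For each $N$ there is a constant $v_{N,\beta}$ such that
\[
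\lim_{t\to\infty}\frac{\max_{j\le N}X_t(j)}{t}
=\lim_{t\to\infty}\frac{\min_{j\le N}X_t(j)}{t}=v_{N,\beta}\qquad\text{a.s.},
\]
and $v_{N,\beta}=\log\log N+o(1)$ as $N\to\infty$.
\end{theorem}

To describe the genealogy, sample $n$ distinct individuals uniformly from
generation $T$. Let $\Pi^N_n(t)$ be the partition of $[n]$ that groups those with
the same ancestor in generation $T-t$. We shall see that, for $t<T$, this is a
Markov chain whose transitions depend neither on $T$ nor on the initial positions.
As usual, we may therefore let $T\to\infty$ and regard it as defined for all
$t\ge0$. Let $c_N$ be the probability that two sampled individuals have the same
parent.

The \emph{Bolthausen-Sznitman coalescent} on $[n]$ is the continuous-time Markov
chain on partitions of $[n]$ that starts from the singletons and has the following
transitions \cite{Pit99}. When there are $b$ blocks, each set of $k\ge2$ of them
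merges into one at rate
\[
\lambda_{b,k}=\int_0^1x^{k-2}(1-x)^{b-k}\,\dd x .
\]
The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.2]{CM17}}]\label{thm:coal}
Let $\beta\in(1,\infty]$. As $N\to\infty$, we have $c_N\log N\to1$ and, for every
$n$, the process $(\Pi_n^N(\lfloor t/c_N\rfloor),\,t\ge0)$ converges in law, in the
Skorokhod topology, to the Bolthausen-Sznitman coalescent on $[n]$.
\end{theorem}

For $\beta<\infty$, the proof in \cite{CM17} represents the survivors, in the order
of their selection, by the stick-breaking construction of a Poisson-Dirichlet
distribution. It needs martingale limits, concentration and lower tail bounds for
sums of the resulting dependent variables, and estimates on the two largest terms.
The case $\beta=\infty$ is handled separately, using \cite{Cor16}. Siri-J\'egousse
and Wences \cite{SJW} extend the theorem to a larger family of models, again
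through the Poisson-Dirichlet representation. Schertzer and Wences \cite{SW} study
a truncated variant with $\beta<1$.

Our proof forgets the order of selection. Up to a common factor, the weights
$\e^{X_t(i)}$ then become i.i.d., with density $h(w)w^{-2}$ for some $h\le1$
tending to $1$ at infinity. The sum $R$ of all weights but one is close to
$N\log N$, and the substitution $x=w/(w+R)$ turns $w^{-2}\dd w$ into
$R^{-1}x^{-2}\dd x$. Summing over the $N$ individuals gives
$(\log N)^{-1}x^{-2}\dd x$, which accounts for both the time scale and the rates
$\lambda_{b,k}$.

The ingredients have a history. Lemma~\ref{lem:iid} below comes from
\cite{BDMM07,CM17}, and for $\beta=\infty$ the reduction to i.i.d.\ Pareto weights
is known \cite{BDMM07,Hui14,CM17}. Size-biased sampling of a PPP by exponential
clocks goes back to Perman, Pitman and Yor \cite[Lemma 4.4]{PPY92}; see \cite{Bas}
for a recent use in the stable case. Lee, Miscouridou and Caron \cite{LMC} use the
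fact that the first picks, shuffled, are i.i.d.\ given the next clock. The tilting
of marks in Section~\ref{sec:rep} is also familiar from competing particle systems
\cite{RA05}. Our contribution is to apply these facts to the $(N,\beta)$-BRW with
finite $\beta$, and to complete the proof by a direct computation.

Genealogies with i.i.d.\ heavy-tailed weights are studied in
\cite{Sch03,Hui14,Cor16,HM22}, and the device of separating one weight from the sum
of the others already appears in \cite{Sch03}. The conclusion of
Corollary~\ref{cor:chain} is a special case of \cite[Theorem 1(iv)]{HM22}, whose
proof combines the M\"ohle-Sagitov theorem \cite{MS01} with regular variation
theory. We use none of these results. Nor do we revisit the limit theorem of
\cite{CM17} for general two-parameter Poisson-Dirichlet weights, which our argument
does not need.

\paragraph*{Notation.} Unless stated otherwise, $\beta$ is fixed and the symbols
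$\sim$ and $o(\cdot)$ refer to $N\to\infty$. We use freely the superposition,
marking and mapping theorems for Poisson processes \cite{Kin93}.

\subsection*{Preliminary results}

Let $x_1>x_2>\cdots$ be the atoms of a PPP$(\e^{-x}\dd x)$. The numbers
$\e^{-x_k}$ are the arrival times of a Poisson process of rate one, so
$\e^{-x_k}/k\to1$ a.s. Hence $\sum_k\e^{\beta x_k}<\infty$ for $1<\beta<\infty$,
and rule ii can be applied to these atoms. Let $Y=(Y(1),\dots,Y(N))$ be the
positions it draws. For the $(N,\beta)$-BRW, set
\[
X_t(\eq)=\log\sum_{j=1}^N\e^{X_t(j)},\qquad
\theta_t(j)=\e^{X_t(j)-X_t(\eq)},\qquad
Y_t(j)=X_t(j)-X_{t-1}(\eq).
\]
Thus $\theta_t$ is a probability on $[N]$, and for $t\ge1$ it is proportional to
$(\e^{Y_t(j)})_{j\le N}$.

\begin{lemma}\label{lem:iid}
The $(N,\beta)$-BRW is well defined, and the vectors $Y_t$, $t\ge1$, are i.i.d.\
copies of $Y$. The vectors $A_t$, $t\ge2$, are also i.i.d., each distributed as $N$
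conditionally independent draws from the random probability $\theta_1$.
\end{lemma}

\begin{proof}
Condition on the history up to generation $t-1$. Record each child by its position
relative to $X_{t-1}(\eq)$ and by the index of its parent. These pairs form a PPP
on $\R\times[N]$ with intensity $\e^{-x}\dd x\otimes\theta_{t-1}$, that is, a
PPP$(\e^{-x}\dd x)$ with i.i.d.\ marks of law $\theta_{t-1}$. Rule ii ignores the
marks and commutes with translations. So, given the history, $Y_t$ has the law of
$Y$, and $A_t(1),\dots,A_t(N)$ are i.i.d.\ with law $\theta_{t-1}$ and independent
of $Y_t$.

Multiplying these conditional laws, we see that the $Y_t$ are i.i.d.\ and that,
given all of them, the $A_t(i)$ are independent with respective laws
$\theta_{t-1}$. For $t\ge2$, $\theta_{t-1}$ is a fixed function of $Y_{t-1}$ alone,
which gives the last claim.
\end{proof}

Given a random probability $\eta$ on $[N]$, the \emph{coalescent driven by $\eta$}
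is the following Markov chain on partitions of $[n]$, started from the singletons.
At each step we take a fresh copy of $\eta$, the blocks draw labels independently
from it, and blocks with equal labels merge. The law of this chain is unchanged if
the coordinates of $\eta$ are permuted, even randomly.

The blocks of $\Pi^N_n(t)$ correspond to distinct individuals of generation $T-t$,
determined by the sample and by $A_T,\dots,A_{T-t+1}$. Their parents are read from
$A_{T-t}$. Lemma~\ref{lem:iid} therefore shows that
\begin{equation}\label{eq:driven}
(\Pi^N_n(t))_{t<T}\ \text{ has the law of the coalescent driven by }\theta_1 .
\end{equation}

\paragraph*{Organization of the paper.} Section~\ref{sec:sums} estimates sums of
i.i.d.\ heavy-tailed weights, and Section~\ref{sec:coal} treats the coalescent
driven by such weights. Section~\ref{sec:rep} expresses the $(N,\beta)$-BRW in
these terms and deduces both theorems.

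\section{Sums of heavy-tailed weights}\label{sec:sums}

In this section and the next, $W,W_1,\dots,W_N$ are i.i.d.\ positive random
variables such that
\begin{equation}\label{eq:H}
\P(W\in\dd w)=h(w)\frac{\dd w}{w^2},\qquad 0\le h\le1,\qquad
\lim_{w\to\infty}h(w)=1 .
\end{equation}
In particular $w\P(W>w)$ is at most $1$ and tends to $1$ as $w\to\infty$. We write
$S_N=W_1+\dots+W_N$.

\begin{lemma}\label{lem:sum}
There is a deterministic sequence $r_N\sim N\log N$ such that the event
\[
G_N=\{S_N-W_i\ge r_N\text{ for all }i\le N\}
\]
satisfies $\P(G_N^c)=o(1/\log N)$, and such that $(S_N-W_1)/r_N\to1$ in
probability.
\end{lemma}

\begin{proof}
Put $m_N=N(\log N)^{1/4}$, $d_N=N(\log N)^{3/4}$ and
$Z_N=\sum_{i\le N}\min(W_i,m_N)$. Then
\[
\E Z_N=N\int_0^{m_N}\P(W>w)\,\dd w\sim N\log N,\qquad
\Var Z_N\le N\int_0^{m_N}2w\P(W>w)\,\dd w\le2Nm_N .
\]
By Chebyshev's inequality, $|Z_N-\E Z_N|\le d_N$ outside an event of probability at
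most $2(\log N)^{-5/4}$. Since $S_N-W_i\ge Z_N-m_N$ for all $i$, the first claim
holds with $r_N=\E Z_N-d_N-m_N$. Moreover $\P(S_N\ne Z_N)\le N/m_N\to0$. So with
probability tending to one we have $r_N\le S_N-W_1\le\E Z_N+d_N$, and the two
bounds are equivalent as $N\to\infty$.
\end{proof}

From now on, $N$ is taken large enough that $r_N\geq1$ whenever $r_N$ appears. The
next lemma is needed only for the speed.

\begin{lemma}\label{lem:log}
If $\E|\log W|<\infty$, then $\E\log S_N=\log(N\log N)+o(1)$.
\end{lemma}

\begin{proof}
We have $S_N\ge r_N$ on $G_N$, and $S_N\ge W_1$ always. Hence
\[
\E\log S_N\ge\log r_N-\P(G_N^c)\log r_N-\E\big[|\log W_1|\mathbf 1_{G_N^c}\big]
=\log(N\log N)+o(1).
\]
Conversely, in the notation of the previous proof,
$S_N\le Z_N\prod_{i\le N}\max(1,W_i/m_N)$. Jensen's inequality gives
\[
\E\log S_N\le\log\E Z_N+N\int_{m_N}^\infty\P(W>w)\frac{\dd w}{w}
\le\log\E Z_N+\frac N{m_N}=\log(N\log N)+o(1).\qedhere
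\]
\end{proof}

\section{Convergence of coalescents driven by independent weights}\label{sec:coal}

In this section we study the coalescent driven by $\eta_i=W_i/S_N$, $i\le N$. Fix
$b\ge2$. Given $\eta$, let the elements of $[b]$ draw labels independently from
$\eta$, and let $\pi$ be the partition of $[b]$ according to labels.

\begin{proposition}\label{prop:rates}
Assume \eqref{eq:H}.
\begin{enumerate}
\item For every $B\subset[b]$ with $k\ge2$ elements,
$\P(B\text{ is a block of }\pi)\sim\lambda_{b,k}/\log N$.
\item The probability that $\pi$ has two or more non-singleton blocks is
$o(1/\log N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Given $\eta$, the set $B$ is a block with probability
$\sum_i\eta_i^k(1-\eta_i)^{b-k}\le1$. The terms with $S_N-W_i<r_N$ occur only on
$G_N^c$, so they contribute at most $\P(G_N^c)$ to the expectation. With
$R=S_N-W_1$, symmetry and Lemma~\ref{lem:sum} yield
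\[
\P(B\text{ is a block of }\pi)
=N\,\E\big[\eta_1^k(1-\eta_1)^{b-k}\ind{R\ge r_N}\big]+o(1/\log N).
\]
Now $\eta_1=W_1/(W_1+R)$, and $W_1$ is independent of $R$. If $x=w/(w+R)$, then
\[
w=\frac{Rx}{1-x}\qquad\text{and}\qquad\frac{\dd w}{w^2}=\frac{\dd x}{Rx^2}.
\]
By \eqref{eq:H}, the main term above is thus equal to
\[
\frac N{r_N}\int_0^1x^{k-2}(1-x)^{b-k}\,
\E\Big[\frac{r_N}R\,h\Big(\frac{Rx}{1-x}\Big)\ind{R\ge r_N}\Big]\dd x .
\]
The random variable in brackets lies in $[0,1]$. By Lemma~\ref{lem:sum}, it tends
to $1$ in probability for each $x\in(0,1)$. By bounded convergence the integral
tends to $\lambda_{b,k}$, while $N/r_N\sim1/\log N$.

2. On the event in question, two disjoint pairs of elements of $[b]$ each share a
label, and the two labels differ. Its probability is therefore at most
$b^4\,\E\sum_{i\ne j}\eta_i^2\eta_j^2$. The sum is bounded by $1$, and on $G_N$ we
have $\eta_i\le W_i/(W_i+r_N)$ for all $i$. Since
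\[
\E\Big[\Big(\frac W{W+r_N}\Big)^2\Big]\le\int_0^\infty\frac{\dd w}{(w+r_N)^2}
=\frac1{r_N},
\]
independence gives
$\E\sum_{i\ne j}\eta_i^2\eta_j^2\le\P(G_N^c)+N^2/r_N^2=o(1/\log N)$.
\end{proof}

\begin{corollary}\label{cor:chain}
Assume \eqref{eq:H}. Let $\Pi^N_n$ be the coalescent driven by $(W_i/S_N)_{i\le N}$,
and let $c_N$ be the probability that two given blocks merge in one step. Then
$c_N\log N\to1$, and $(\Pi^N_n(\lfloor t/c_N\rfloor),\,t\ge0)$ converges in law, in
the Skorokhod topology, to the Bolthausen-Sznitman coalescent on $[n]$.
\end{corollary}

\begin{proof}
The case $b=k=2$ of Proposition~\ref{prop:rates} gives $c_N\log N\to\lambda_{2,2}=1$.
Consider a state with $b\ge2$ blocks. By the two parts of that proposition, a given
set of $k\geq 2$ blocks merges in one step, with no other change, with probability
$c_N(\lambda_{b,k}+o(1))$. Every other move has probability $o(c_N)$.

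The holding time in this state is geometric. Multiplied by $c_N$, it converges in
law to an exponential variable of rate $\sum_{k=2}^b\binom bk\lambda_{b,k}$. The
next state is independent of the holding time, and its law converges to the jump
law of the Bolthausen-Sznitman coalescent. As there are at most $n-1$ jumps, the
successive states and rescaled holding times converge jointly in law. The limiting
holding times are a.s.\ positive, so this implies convergence in the Skorokhod
topology.
\end{proof}

\section{Independent-weight representation of the
\texorpdfstring{$(N,\beta)$}{(N,beta)}-branching random walk}\label{sec:rep}

It remains to identify the law of the vector $Y$ of selected positions. Let
$\alpha=1/\beta\in[0,1)$, let $\mathcal E$ be exponential with mean one, and set
\[
V=\Gamma(1-\alpha)\,\mathcal E^{\alpha},\qquad h(w)=\P(V\le w).
\]
Since $\E[\mathcal E^{-\alpha}]=\Gamma(1-\alpha)$, we have $\E[1/V]=1$. When
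$\beta=\infty$, simply $V=1$.

\begin{proposition}\label{prop:rep}
One can construct $Y$ together with i.i.d.\ variables $W_1,\dots,W_N$ satisfying
\eqref{eq:H} for this function $h$, and a Gamma$(N+1,1)$ variable $\tau_{N+1}$, in
such a way that
\[
\big(\e^{Y(1)},\dots,\e^{Y(N)}\big)\ \text{ is a permutation of }\
\big(W_1/\tau_{N+1},\dots,W_N/\tau_{N+1}\big).
\]
Moreover $\E|\log W_1|<\infty$.
\end{proposition}

\begin{proof}
Attach to the atoms $x_k$ of the PPP$(\e^{-x}\dd x)$ independent copies
$(\mathcal E_k,V_k)$ of $(\mathcal E,V)$. Suppose first that $\beta<\infty$. Given
the atoms, the clocks $\mathcal E_k\e^{-\beta x_k}$ are independent exponential
variables with summable rates $\e^{\beta x_k}$. The first to ring is the $k$th with
probability proportional to $\e^{\beta x_k}$. By lack of memory, the same holds
among the remaining clocks after each ring. So rule ii is realized by listing the
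atoms in increasing order of their clocks or, equivalently, of
\[
s_k=V_k\e^{-x_k}=\Gamma(1-\alpha)\big(\mathcal E_k\e^{-\beta x_k}\big)^\alpha .
\]
For $\beta=\infty$, ordering by $s_k=V_k\e^{-x_k}=\e^{-x_k}$ also realizes rule ii.

The pairs $(\e^{-x_k},V_k)$ form a PPP on $(0,\infty)^2$ with intensity
$\dd u\,\P(V\in\dd v)$. Applying the map $(u,v)\mapsto(uv,v)$, we find that the
pairs $(s_k,V_k)$ form a PPP with intensity
\[
\dd s\,\mu(\dd v),\qquad\text{where }\ \mu(\dd v)=v^{-1}\P(V\in\dd v).
\]
As $\E[1/V]=1$, the measure $\mu$ is a probability. List these pairs as
$(\tau_i,\xi_i)_{i\ge1}$ with $\tau_1<\tau_2<\cdots$. Then the $\tau_i$ are the
arrival times of a Poisson process of rate one, and the $\xi_i$ are i.i.d.\ with
law $\mu$, independent of these times. Since $\e^{x_k}=V_k/s_k$, we obtain
\[
\e^{Y(i)}=\xi_i/\tau_i,\qquad i\le N .
\]

The ratios $(\tau_i/\tau_{N+1})_{i\le N}$ are distributed as the order statistics
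of $N$ independent uniform variables on $(0,1)$. Let $\sigma$ be an independent
uniform permutation of $[N]$. The variables $U_i=\tau_{\sigma(i)}/\tau_{N+1}$ are
then i.i.d.\ uniform. The $\xi_{\sigma(i)}$ are i.i.d.\ with law $\mu$ and
independent of the $U_i$. Consequently the variables
\[
W_i:=\xi_{\sigma(i)}/U_i=\tau_{N+1}\,\e^{Y(\sigma(i))},\qquad i\le N,
\]
are i.i.d. For fixed $v$, the density of $v/U_1$ is $vw^{-2}\ind{v\le w}$.
Integrating against $\mu(\dd v)$ gives the density $w^{-2}\P(V\le w)$, which
satisfies \eqref{eq:H}. Finally, $\E|\log W_1|\le1+\E[|\log V|/V]$, and this is
finite because $\int_0^\infty(1+|\log y|)y^{-\alpha}\e^{-y}\dd y<\infty$.
\end{proof}

Both theorems now follow.

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
By Lemma~\ref{lem:iid} and Proposition~\ref{prop:rep}, the variables
$\max_j|Y_t(j)|$, $t\geq1$, are i.i.d.\ and integrable, so they are a.s.\ $o(t)$ as
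$t\to\infty$. The increments $X_t(\eq)-X_{t-1}(\eq)=\log\sum_j\e^{Y_t(j)}$ are also
i.i.d.\ and integrable, with the law of $\log S_N-\log\tau_{N+1}$. Since
$X_t(j)=X_{t-1}(\eq)+Y_t(j)$, the law of large numbers gives both limits, with
\[
v_{N,\beta}=\E\log S_N-\E\log\tau_{N+1}.
\]
We have $\E[1/\tau_{N+1}]=1/N$ and $\E\tau_{N+1}=N+1$, so Jensen's inequality gives
$\log N\le\E\log\tau_{N+1}\le\log(N+1)$. By Lemma~\ref{lem:log},
$v_{N,\beta}=\log\log N+o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coal}]
By \eqref{eq:driven}, $\Pi^N_n$ is the coalescent driven by $\theta_1$, which is
the normalization of $(\e^{Y_1(j)})_{j\le N}$. In Proposition~\ref{prop:rep} the
factor $\tau_{N+1}$ cancels under normalization, and the permutation does not
affect the chain. Hence $\Pi^N_n$ has the law of the coalescent driven by
$(W_i/S_N)_{i\le N}$. Corollary~\ref{cor:chain} concludes the proof.
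\end{proof}

\begin{remark}
The exponential law of $\mathcal E$ serves only to reproduce rule ii. Suppose
instead that we keep the $N$ children with the largest values of $x+\zeta$, where
the real noises $\zeta$ are i.i.d.\ and $\E\e^\zeta<\infty$. With
$V=\e^{-\zeta}\,\E\e^\zeta$, the same proof gives Theorem~\ref{thm:coal}, and also
Theorem~\ref{thm:speed} if $\E[|\zeta|\e^\zeta]<\infty$. The $(N,\beta)$-BRW
corresponds to $\zeta=-\beta^{-1}\log\mathcal E$, for which $\E\e^\zeta<\infty$ is
exactly the condition $\beta>1$.
\end{remark}

\end{document}
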